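\documentclass{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ACA}{\mathcal{A}}
\newcommand{\ACB}{\mathcal{B}}
\newcommand{\ACU}{\mathcal{U}}
\newcommand{\fsimu}{\preccurlyeq}
\newcommand{\pset}{\mathbb{P}\mathrm{e}}

\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\title{On Factor Universality with Conveyor Belts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  A factor map interprets every configuration of one cellular automaton as a
  configuration of another. Boyer and Theyssier proved that, up to rescaling,
  one cellular automaton with a persistent state factors onto all the others.
  In this paper, we give a short and self-contained proof of their theorem.

  The universal automaton is completely specified by four rules. Its program
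  turns on reversible conveyor belts, so that an incorrect pattern cannot
  become correct. The only test is that a wall dies when it sees different
  symbols on its two sides. This checks the length, the phase and the program
  of a neighbor all at once. The same argument works in every dimension.
\end{abstract}

\section{Introduction and definitions}

There are two natural ways for a cellular automaton to simulate another one
after a change of scale. It can contain it as a subsystem, which leads to
intrinsic universality \cite{Ollinger,bulking2}, or it can project onto it. In
the second case the simulator has no say in its initial configuration: however
malformed, this configuration must be decoded into an exact orbit of the
simulated automaton.

Universality for this second relation is hard to achieve. An automaton factoring
onto all others up to rescaling would need a non-recursive limit set \cite{GMT},
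and without rescaling there is none \cite{Gwozdz}. Boyer and Theyssier \cite{BT}
ruled out universal objects for surjective automata and for subshifts of finite
type in dimension at least~$2$. Their main result, however, is positive: the
class of automata with a persistent state has a universal object
\cite[Theorem~2]{BT}. Their proof is the only one we know of. It uses macrocells
which measure their neighbors with signals, check synchronization, compare
transition tables, fetch states and look up the new state. These stages are
timed by several quadratic clocks, and each must be protected from the stray
signals of an arbitrary configuration.

The contribution of this paper is a simpler proof of that result
(theorem~\ref{theo:main}). We keep the general plan of \cite{BT}: macrocells are
correct or incorrect, they keep this status, and incorrect ones are read as the
persistent state. The machinery is replaced by two observations.
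\begin{itemize}
\item If the program is a word turning on a \emph{reversible} belt between two
  walls, it serves as its own clock. Incorrect belts stay incorrect simply
  because correct belts stay correct (lemma~\ref{lem:belt}).
\item If two particular symbols bounce off each other instead of crossing, a
  correct belt can be recognized in bounded time by watching one of its ends
  (lemma~\ref{lem:echo}). A wall therefore only has to compare the two symbols
  that hit it.
\end{itemize}
There are no stray signals to erase, and no result from the literature is used
in the proof.

Several ingredients are borrowed. Conveyor belts are a standard tool for
automorphism groups of shifts \cite{KimRoush,Salo}. Applying a gate to
stationary data where two program signals collide is an idea found in Arrighi,
Fargetton and Wang \cite{AFW}. Blocks of cells communicating through mail tracks
appear in the work of G\'acs \cite{Gacs}, and reconstructing a space-time
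diagram sideways is classical for permutive automata \cite{Hedlund}.

\paragraph{\textbf{Basic definitions.}}
For a finite alphabet $Q$, we give the set $Q^\ZZ$ of \emph{configurations} the
product topology, and we write $\sigma$ for the shift, $\sigma(c)_i=c_{i+1}$. A
\emph{cellular automaton} (CA) of radius $r$ is a map $\ACA:Q^\ZZ\to Q^\ZZ$ of
the form $\ACA(c)_i=\delta(c_{i-r},\ldots,c_{i+r})$, where $\delta$ is the
\emph{local rule}. In the orbit of $c$, \emph{time} $t$ refers to $\ACA^t(c)$,
and \emph{step} $t$ is the transition from time $t$ to time $t+1$. As in
\cite{BT}, the construction is presented in dimension~$1$. Other dimensions are
covered by theorem~\ref{theo:dim}.

\section{Factor Universality}
\label{sec:def}

We recall the notions of \cite{BT}. There, simulation is a factor map between
scaled actions. Written out for CA, it reads as follows.

\begin{defi}
  A CA $\ACA$ is \emph{simulated} by a CA $\ACU$, denoted $\ACA\fsimu\ACU$, if
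  there are positive integers $m,m',\tau,\tau'$ and a continuous map $\phi$ from
  the set of all configurations of $\ACU$ onto that of $\ACA$ such that
  \[\phi\circ\sigma^m=\sigma^{m'}\circ\phi
    \qquad\text{and}\qquad
    \phi\circ\ACU^{\tau}=\ACA^{\tau'}\circ\phi.\]
\end{defi}

\begin{defi}
  A state $q$ of $\ACA$ is \emph{persistent} if $c_i=q$ always implies
  $\ACA(c)_i=q$. Let $\pset$ be the class of CA having such a state. A CA is
  \emph{$\pset$-universal} if it belongs to $\pset$ and simulates every member
  of $\pset$.
\end{defi}

The following routine normalization is also the first step in \cite{BT}.

\begin{prop}
  \label{prop:normal}
  For each $\ACB\in\pset$ there are integers $n,r\geq1$, a CA $\ACA$ of radius
  $1$ on the alphabet $\{0,1\}^n$ for which $0^n$ is persistent, and a
  continuous onto map $\pi$ such that $\pi\circ\sigma=\sigma^r\circ\pi$ and
  $\pi\circ\ACA=\ACB\circ\pi$.
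\end{prop}

\section{A Universal Object for Persistent Automata}
\label{sec:main}

\begin{theo}[Boyer and Theyssier]
  \label{theo:main}
  Some cellular automaton is $\pset$-universal.
\end{theo}

We first give the rule of the universal CA $\ACU$, then its correct macrocells,
and finally the program that simulates a given CA. Walls will be separated by
$l$ cells, and one simulated step will take $4l$ steps. During the first $2l$ or
so, the incorrect neighbors of correct macrocells fall silent. States are sent
during the third quarter of the period. They are received and updated during the
last quarter. The lemmas are proved in appendix~\ref{app:main}.

\subsubsection{The local rule.}

A \emph{gate} is a function $\{0,1\}^5\to\{0,1\}$. The \emph{idle} gate returns
its second argument. A \emph{letter} is a pair made of a gate and a bit, called
its \emph{trigger}. The finite set $T$ of \emph{tokens} consists of all
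quadruples of letters and two more symbols, the \emph{probe} $p$ and the
\emph{echo} $e$. Let $\rho$ be the permutation of $T$ given by
\[\rho(p)=e,\qquad \rho(e)=p,\qquad \rho(a_0,a_1,a_2,a_3)=(a_1,a_2,a_3,a_0).\]
The gate and the trigger of a quadruple are those of its first letter. The
tokens $p$ and $e$ have the idle gate and trigger $0$.

The alphabet of $\ACU$ is $\{\#,\bot\}\cup(T^2\times\{0,1\}^3)$. A cell in state
$\#$ is a \emph{live wall}, and a cell in state $\bot$ is a \emph{dead wall}.
Any other cell $i$ is \emph{ordinary}, and holds
\begin{itemize}
\item two tokens $R_i$ and $L_i$, moving right and left respectively;
\item two message bits $y_i$ and $z_i$, moving right and left respectively;
\item a memory bit $x_i$.
\end{itemize}
For a wall at $i$ we put $x_i=0$ by convention. We also put $y_i=z_i=x_{i+1}$ if
the wall is live, and $y_i=z_i=0$ if it is dead. We say that the wall
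\emph{emits} this bit.

Walls remain walls, and ordinary cells remain ordinary. Here is the whole rule.
Primes denote new values, and $i$ is ordinary in (T), (M) and (G).
\begin{description}
\item[(W)] A dead wall stays dead. A live wall at $i$ stays live if both its
  neighbors are ordinary and $R_{i-1}=L_{i+1}$. Otherwise it dies.
\item[(T)] Tokens are reflected by walls and cross each other, except that $p$
  and $e$ \emph{bounce}:
  \[L_i'=\begin{cases}
      \rho(R_i)&\text{if $i+1$ is a wall,}\\
      R_i&\text{if $i+1$ is ordinary and $\{R_i,L_{i+1}\}=\{p,e\}$,}\\
      L_{i+1}&\text{otherwise.}
    \end{cases}\]
  The rule for $R_i'$ is the mirror image: exchange $R$ and $L$, and replace
  $i+1$ by $i-1$.
\item[(M)] Messages move on: $y_i'=y_{i-1}$ and $z_i'=z_{i+1}$.
\item[(G)] If $L_i$ has trigger $1$, the cell \emph{applies} the gate $g$ of
  $R_i$, that is, $x_i'=g(x_{i-1},x_i,x_{i+1},y_{i-2},z_i)$. Otherwise
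  $x_i'=x_i$.
\end{description}
This defines a CA of radius $2$ in which $\bot$ is persistent, so
$\ACU\in\pset$. Note that the evolution of tokens depends neither on the bits
$x,y,z$ nor on whether walls are live or dead.

\subsubsection{Correct macrocells description.}

Let $l\geq3$ be an \emph{odd} integer, and put $m=l+1$ and $\tau=4l$. A
\emph{program} is a sequence of tokens $(w_t)_{t\in\ZZ}$ such that
\[w_0=p,\qquad w_{t+l}=\rho(w_t),\qquad
  w_t\in\{p,e\}\text{ only if $l$ divides $t$.}\]
A program is $\tau$-periodic. It is the stream of tokens that each wall should
send to both sides. For now we fix an arbitrary program. Given an orbit of
$\ACU$, we write $R_i(t)$, $L_i(t)$, etc.\ for the values at time $t$.

\begin{defi}
  The \emph{segment} $[0,m]$ is \emph{correct at time $t$} if cells $0$ and $m$
  are walls, live or dead, and each cell $i\in[1,l]$ is ordinary and satisfies
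  \begin{equation}
    \label{eq:correct}
    R_i(t)=w_{t-i},\qquad L_i(t)=w_{t+i-m}.
  \end{equation}
  Correctness of the segment $[jm,(j+1)m]$ is defined by translation.
\end{defi}

Like rule (T), this definition is invariant under the mirror symmetry
$i\mapsto m-i$, $R\leftrightarrow L$. In a correct segment, the token about to
hit either wall at time $t$ is $L_1(t)=R_l(t)=w_{t-l}$.

\begin{lemm}
  \label{lem:belt}
  A segment is correct at time $t+1$ if and only if it is correct at time $t$.
\end{lemm}

So we may call a segment \emph{correct} without naming a time. The next lemma is
the heart of the proof. The danger is a very long segment, prepared so as to
show the expected tokens for a while. The bounce defeats it, since only a wall
can answer a probe with an echo.

\begin{lemm}
  \label{lem:echo}
  Suppose that cell $0$ is a wall, cell $1$ is ordinary, and $L_1(t)=w_{t-l}$
  for $0\leq t\leq 2l$. Then the segment $[0,m]$ is correct.
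\end{lemm}

Our macrocells are centered on walls, and adjacent ones share a segment. In this
way the neighbor of a correct macrocell always has one correct segment, against
which rule (W) tests the other.

\begin{defi}
  \emph{Macrocell $j$} consists of its \emph{center}, the cell $jm$, and the two
  segments $[(j-1)m,jm]$ and $[jm,(j+1)m]$. It is \emph{correct} in a
  configuration $c$ if $c_{jm}=\#$ and both segments are correct at time $0$ in
  the orbit of $c$.
\end{defi}

\begin{lemm}
  \label{lem:macro}
  Let $c$ be any configuration of $\ACU$.
  \begin{enumerate}
  \item[(a)] The center of a correct macrocell stays live forever, and $c$ and
    $\ACU^\tau(c)$ have the same correct macrocells.
  \item[(b)] If macrocell $j$ is incorrect and macrocell $j-1$ or $j+1$ is
    correct, then cell $jm$ is a dead wall at all times $t>2l$.
  \end{enumerate}
\end{lemm}

\subsubsection{The program.}

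A macrocell computes in the first $N$ cells to the right of its center, which we
number $1,\ldots,N$. An \emph{instruction} is a pair $(i,g)$ with $i\in[1,N]$,
meaning that cell $i$ applies the gate $g$. To execute it, we let the gate
arrive from the left and a trigger from the right. If instructions are far
enough apart in time, all unwanted meetings take place beyond cell $N$.

\begin{lemm}
  \label{lem:schedule}
  Let $N\leq l$, and let finitely many instructions $(i_k,g_k)$ be given, with
  dates $t_k\in[0,\tau)$ at distance at least $2N$ from each other and from the
  multiples of $l$. There is a program such that, in a correct segment, cell
  $i_k$ applies $g_k$ at step $t_k$ for each $k$, and cells $1,\ldots,N$ apply
  no other non-idle gate during steps $0,\ldots,\tau-1$.
\end{lemm}

We use two kinds of instructions. The \emph{inputs} are $x_1:=y_{-1}$ and
$x_1:=z_1$. An instruction $(i,g)$ is \emph{internal} if $g$ depends only on
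those of $x_{i-1},x_i,x_{i+1}$ whose index lies in $[1,N]$.

Three internal instructions exchange two adjacent bits, by the usual sequence
$u:=u\oplus v$, $v:=u\oplus v$, $u:=u\oplus v$. Hence internal instructions can
perform $x_k:=h(x_i,x_j)$, for any Boolean function $h$ and distinct
$i,j,k\in[1,N]$, without changing the other bits: move $x_i$ and $x_j$ to either
side of $x_k$ by exchanges, apply $h$, and undo the exchanges. In particular,
they can copy bits and evaluate Boolean circuits.

Now let $\ACA$ be a CA of radius $1$ on $\{0,1\}^n$, with local rule $\delta$,
for which $0^n$ is persistent. Fix a Boolean circuit of fan-in $2$ computing
$\delta$. Take $N$ large enough for $x_2,\ldots,x_N$ to hold three $n$-bit
registers $X^-,X,X^+$ and one more bit for each node of the circuit. For
$1\leq k\leq n$, consider the following sequences of instructions, called
\emph{tasks}.
\begin{itemize}
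\item $\mathsf{send}_k$: copy $X_k$ to $x_1$.
\item $\mathsf{receive}_k$: do $x_1:=y_{-1}$ and copy $x_1$ to $X^-_k$; then do
  $x_1:=z_1$ and copy $x_1$ to $X^+_k$.
\item $\mathsf{update}$: evaluate $\delta(X^-,X,X^+)$ and copy the result to
  $X$.
\end{itemize}
Let $K$ be the largest number of instructions in a task. Neither $N$ nor $K$
depends on $l$, so we can now set
\[B=2NK,\qquad l=(2n+2)B+1,\qquad I_s=[\,2l+sB,\ 2l+(s+1)B\,).\]
We schedule
\[\mathsf{send}_k\text{ in }I_{2k-1},\qquad
  \mathsf{receive}_k\text{ in }I_{2k}+l,\qquad
  \mathsf{update}\text{ in }I_{2n+1}+l.\]
Each task starts at the beginning of its interval and executes one instruction
every $2N$ steps. The intervals $I_1,\ldots,I_{2n+1}$ are disjoint and contained
in $[2l+B,3l)$, so these dates satisfy the hypothesis of
lemma~\ref{lem:schedule}. From now on, correctness refers to the program given
by that lemma.

\subsubsection{Interpretation.}

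For a configuration $c$ of $\ACU$, let
\[\phi(c)_j=\begin{cases}
    \text{the register $X$ of macrocell $j$}&
      \text{if this macrocell is correct in $c$,}\\
    0^n&\text{otherwise.}
  \end{cases}\]
This value depends only on the cells in $[(j-1)m,(j+1)m]$, so $\phi$ is
continuous. Clearly $\phi\circ\sigma^m=\sigma\circ\phi$. The map is also onto:
put $\#$ on $m\ZZ$, fill the segments with the tokens (\ref{eq:correct}) for
$t=0$, and choose the registers freely.

\subsubsection{Proof of theorem~\ref{theo:main}.}

We show that $\phi\circ\ACU^\tau=\ACA\circ\phi$. Let $c$ be any configuration
and $q=\phi(c)$. By translation, it is enough to prove that
$\phi(\ACU^\tau(c))_0=\delta(q_{-1},q_0,q_1)$.

If macrocell $0$ is incorrect in $c$, the left side is $0^n$ by
lemma~\ref{lem:macro}(a). So is the right side, because $q_0=0^n$ is persistent.

Suppose that macrocell $0$ is correct, and let $j=\pm1$. We claim that the wall
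at $jm$ emits the $k$-th bit of $q_j$ at all times in $I_{2k}$. If macrocell $j$
is correct, its center is live, it has just completed $\mathsf{send}_k$, and no
instruction is scheduled in $I_{2k}$. If it is incorrect, then $q_j=0^n$, and
its center is dead by lemma~\ref{lem:macro}(b) and emits $0$. This proves the
claim.

The two segments of macrocell $0$ contain no inner wall, so (M) gives
\[y_{-1}(t+l)=y_{-m}(t)\qquad\text{and}\qquad z_1(t+l)=z_m(t).\]
Thus $\mathsf{receive}_k$, which runs in $I_{2k}+l$, stores the $k$-th bits of
$q_{-1}$ and $q_1$ in $X^-_k$ and $X^+_k$. Then $\mathsf{update}$ writes
$\delta(q_{-1},q_0,q_1)$ in $X$. Macrocell $0$ is correct in $\ACU^\tau(c)$ by
lemma~\ref{lem:macro}(a), so this value is $\phi(\ACU^\tau(c))_0$.

Finally, given any $\ACB\in\pset$, take $\ACA$ and $\pi$ from
proposition~\ref{prop:normal}. The map $\pi\circ\phi$ shows that
$\ACB\fsimu\ACU$.\qed

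\medskip
The automaton of \cite{BT} has radius $1$. Grouping the cells of $\ACU$ in pairs
achieves this too: the state $(\bot,\bot)$ is persistent, and the same maps
$\phi$ work because $m$ is even. Moreover, a wall can compare any number of
belts as easily as two, which gives the following extension.

\begin{theo}
  \label{theo:dim}
  For every $d\geq1$, the class of $d$-dimensional CA with a persistent state
  has a universal object for factor maps up to rescaling.
\end{theo}

\section{Perspectives}

We made no attempt to keep the alphabet small. A handful of gates would be
enough, and one may ask how few states a $\pset$-universal CA can have.

The persistent state of the simulated automaton serves a single purpose: it
gives a meaning to incorrect macrocells. Our argument does not settle the
questions raised in \cite{BT} about automata with an equicontinuous point and
about the class of all CA. For these, malformed regions would need some other
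interpretation.

\appendix

\section{Proofs from section~\ref{sec:def}}

\begin{proof}[Proposition~\ref{prop:normal}]
  Let $\ACB$ have alphabet $Q$, radius $r\geq1$ and persistent state $q$. Read
  in blocks of $r$ cells, it is a CA of radius $1$ on $Q^r$, with some local
  rule $\beta$ and persistent state $q^r$. Choose a surjection
  $f:\{0,1\}^n\to Q^r$ with $f(0^n)=q^r$, and a right inverse $s$ of $f$ with
  $s(q^r)=0^n$. Let $\ACA$ have the local rule
  $\delta(a,b,c)=s\bigl(\beta(f(a),f(b),f(c))\bigr)$. Then $0^n$ is persistent,
  and the map $\pi$ which applies $f$ in each cell and concatenates the blocks
  has the required properties.\qed
\end{proof}

\section{Proofs from section~\ref{sec:main}}
\label{app:main}

Since $l$ is odd, it does not divide $2i$ when $0<i<l$. Hence, for every $t$,
\begin{equation}
  \label{eq:odd}
  \text{if $0<i<l$, then $w_{t-i}$ and $w_{t+i-l}$ are not both in $\{p,e\}$.}
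\end{equation}

\begin{proof}[Lemma~\ref{lem:belt}]
  Walls never appear or disappear, so we may assume that $0$ and $m$ are walls
  and that $1,\ldots,l$ are ordinary. Rule (T) then acts as a permutation on the
  set $T^{2l}$ of token contents of the segment. Indeed, $R_1'=\rho(L_1)$ and
  $L_l'=\rho(R_l)$, and for $0<i<l$ the map
  $(R_i,L_{i+1})\mapsto(R_{i+1}',L_i')$ is the transposition of $(p,e)$ and
  $(e,p)$.

  Apply this permutation to the content (\ref{eq:correct}) for time $t$. There
  is no bounce, by (\ref{eq:odd}), and $R_1'=L_l'=\rho(w_{t-l})=w_t$. So the
  image is the content (\ref{eq:correct}) for time $t+1$. By injectivity, no
  other content has this image.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:echo}]
  We prove by induction on $i=1,\ldots,l$ that
  \[(H_i)\qquad\text{cell $i$ is ordinary and satisfies (\ref{eq:correct}) for }
    i\leq t\leq 2l+1-i.\]
  Statement $(H_1)$ follows from the hypothesis, since
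  $R_1(t)=\rho(L_1(t-1))=w_{t-1}$.

  Assume $(H_i)$. Then $R_i(i)=p$ and $L_i(i+1)=w_{2i-l}$, and the latter token
  is $e$ exactly when $i=l$. Now, when $R_i=p$, rule (T) gives $L_i'=e$ if and
  only if $i+1$ is a wall, because an echo coming from an ordinary cell would
  bounce. Therefore \emph{cell $i+1$ is a wall if and only if $i=l$}.

  Suppose that $i<l$, and let $i\leq t\leq 2l-i$. A bounce between cells $i$ and
  $i+1$ at step $t$ would put both $R_i(t)=w_{t-i}$ and $L_i(t+1)=w_{t+i-l}$ in
  $\{p,e\}$, contrary to (\ref{eq:odd}). So the tokens cross:
  \[R_{i+1}(t+1)=R_i(t)=w_{t-i},\qquad L_{i+1}(t)=L_i(t+1)=w_{t+i+1-m}.\]
  This gives $(H_{i+1})$.

  Thus cell $m$ is a wall, and all the cells $1,\ldots,l$ are ordinary and
  satisfy (\ref{eq:correct}) at time $t=l$. The segment is correct at that time,
  hence at all times by lemma~\ref{lem:belt}.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:macro}]
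  (a) At each time $t$, the center of a correct macrocell sees $w_{t-l}$ on both
  sides, so it stays live. By lemma~\ref{lem:belt} and the $\tau$-periodicity of
  $w$, the configurations $c$ and $\ACU^\tau(c)$ have the same correct segments.
  Since no live wall is ever created, they have the same correct macrocells.

  (b) By translation and mirror symmetry, assume that $j=0$ and that macrocell
  $-1$ is correct. Then $[-m,0]$ is correct, so cell $0$ is a wall and
  $R_{-1}(t)=w_{t-l}$ for all $t$. Suppose that this wall is live at time
  $2l+1$. By (W), it was live from the start, cell $1$ is ordinary, and
  $L_1(t)=w_{t-l}$ for $0\leq t\leq2l$. By lemma~\ref{lem:echo} the segment
  $[0,m]$ is correct. So macrocell $0$ is correct, a contradiction.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:schedule}]
  Congruences are modulo $\tau$. The dates are at distance at least $2N$ from
  each other modulo $\tau$ as well, so we can define a $\tau$-periodic sequence
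  of letters $(a_t)$ as follows. The gate of $a_t$ is $g_k$ if
  $t\equiv t_k-i_k$, and is idle otherwise. The trigger of $a_t$ is $1$ exactly
  when $t\equiv t_k+i_k-m$ for some $k$. None of these positions is a multiple
  of $l$. Define a program by $w_{jl}=\rho^j(p)$ for $j\in\ZZ$ and
  \[w_t=(a_t,a_{t+l},a_{t+2l},a_{t+3l})\qquad\text{if $l$ does not divide $t$.}\]

  By (\ref{eq:correct}) and (G), cell $i_k$ applies $g_k$ at step $t_k$.
  Conversely, suppose that a cell $i\in[1,N]$ applies a non-idle gate at step
  $t\in[0,\tau)$. Then
  \[t-i\equiv t_k-i_k\qquad\text{and}\qquad t+i\equiv t_h+i_h\]
  for some $k$ and $h$. Hence $t_h-t_k\equiv 2i-i_k-i_h$. The right side has
  absolute value less than $2N$, which forces $h=k$, then $i=i_k$, and finally
  $t=t_k$.\qed
\end{proof}

\begin{proof}[Theorem~\ref{theo:dim}]
  Let $V=\{-1,0,1\}^d\setminus\{0\}$ and $u=(1,0,\ldots,0)$. With cubes in place
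  of blocks, the proof of proposition~\ref{prop:normal} reduces the problem to
  CA on $\{0,1\}^n$ with neighborhood $V\cup\{0\}$ and persistent state $0^n$.

  An ordinary cell now holds one memory bit and, for each pair $\pm v$ in $V$, a
  separate copy of $(R,L,y,z)$. This copy obeys (T) and (M) along the lines of
  direction $v$. A live wall at $a$ emits $x_{a+u}$ in all directions. It stays
  live if and only if all the cells $a+v$, $v\in V$, are ordinary and the $|V|$
  tokens about to hit it are equal. Rule (G) uses the tokens of direction $u$.
  A gate applied at $a$ reads $x_{a-u},x_a,x_{a+u}$ and, for each $v\in V$, the
  message bit at $a-u+v$ that moves in direction $-v$.

  Macrocell $j\in\ZZ^d$ consists of the center $mj$ and the $|V|$ segments
  $\{mj+iv:0\leq i\leq m\}$. It is correct if its center is a live wall and all
  these segments are correct. It computes in the cells $mj+iu$, $1\leq i\leq N$.
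  It has one register for each of its $|V|$ neighbors, and $\mathsf{receive}_k$
  makes one input for each.

  Lemmas~\ref{lem:belt}, \ref{lem:echo} and \ref{lem:schedule} concern a single
  line and are unchanged. Lemma~\ref{lem:macro} has the same proof: in (b), a
  correct neighbor supplies one correct segment, and lemma~\ref{lem:echo}
  applies to each of the others. The map $\phi$ is still onto. Indeed, distinct
  segments never use the same token component of the same cell, and their inner
  cells avoid $m\ZZ^d$, so all macrocells can be made correct at once. The proof
  of theorem~\ref{theo:main} now applies with $j\in V$ in place of
  $j=\pm1$.\qed
\end{proof}

\end{document}
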